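# Set Agreement on Every Network: Near-Optimal Time with Agents that Crash

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a complete synchronous network where $t$ agents may crash, $k$-set agreement takes $\lfloor t/k\rfloor+1$ rounds. For other networks, the known upper and lower bounds can differ by a factor polynomial in the number $n$ of agents. We determine the round complexity of every network up to a polylogarithmic factor, for all $k$ and all $t$ below the connectivity. It is $\tilde\Theta(t/k+\rho)$, where $\rho$ is the largest $k$-center radius of a graph obtained by deleting at most $t$ agents. The main result is the upper bound, a deterministic protocol. Its agents choose leaders by reasoning about crashes that the adversary could still afford but has not made.

## 1 Introduction

The $k$-set agreement task asks the agents of a distributed system to decide on at most $k$ of their inputs. It is the standard example of a task governed by the higher-dimensional structure of the agents' knowledge. When every agent can talk to every other and $t$ of them may crash, Chaudhuri, Herlihy, Lynch and Tuttle [7] proved that its synchronous complexity is $\lfloor t/k\rfloor+1$ rounds.

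**From complete graphs to networks.** Goubault, Ledent and Rajsbaum [12] developed an epistemic logic for the impure simplicial complexes that such crashes produce. Their long-term goal was to understand tasks like $k$-set agreement, and they listed non-complete communication graphs among the settings to be explored. In such a graph, distance is a second source of delay. Without crashes, the agents need as many rounds as it takes $k$ well-placed centers to reach everyone [5].

**The cost of not knowing who crashed.** Suppose that a set $F$ of agents crashes. If everyone knew $F$, the agents could use the best $k$ centers of $G-F$. But these centers depend on $F$, each agent sees only the crashes near it, and further agents crash while centers are being chosen. Existing protocols avoid the problem by fixing their sources in advance or by flooding the whole network. Either method can lose a factor of order $k$.

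**Contributions.** We show that ignorance of $F$ costs only a polylogarithmic factor. Let $T(G,t,k)$ be the least number of rounds in which a deterministic protocol solves $k$-set agreement on $G$ with at most $t$ crashes. Let

$$\rho(G,t,k)=\max_{|F|\le t}\ \min_{S\subseteq V\setminus F,\ |S|\le k}\ \max_{v\in V\setminus F}\ \mathrm{dist}_{G-F}(v,S).$$

> **Theorem 1.** There is an absolute constant $c$ such that, for every graph $G$ on $n$ agents, every $t$ smaller than its vertex connectivity, and every $1\le k<n$,
> $$\tfrac14\Big(\frac tk+\rho(G,t,k)\Big)\ \le\ T(G,t,k)\ \le\ c\,\Big(\frac tk+\rho(G,t,k)\Big)\log^{64}n .$$

The two delays therefore add up and do not multiply, up to the polylogarithmic factor. No topological or logical obstruction, on any network, can improve on the elementary lower bound by more than this factor. The exponent is not optimized. As is usual for this question, message size and local computation are unrestricted.

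The protocol has three ingredients.

- It works in a period whose crashes are few compared with the adversary's *remaining* budget (Section 3).
- In such a period, the bound $\rho$ still holds after many hypothetical crashes. We use these to pair up candidate leaders so that the actual crashes separate few pairs. Merging the pairs elects few leaders (Section 4).
- A leader that is a single agent is too easy to kill. Each election is used to build larger teams, which act as the candidates of the next election (Section 5).

**Related work.** Consensus on arbitrary graphs was studied by Castañeda et al. [6] and by Fraigniaud, Nguyen and Paz [9]. The latter also give a $k$-set agreement protocol with fixed sources. The closest work is that of Fraigniaud, Nguyen, Paz, Schmid and Rincon Galeana [10]. They obtain the upper bound $\lfloor t/k\rfloor+\mathrm{diam}(G,t)$, where $\mathrm{diam}(G,t)=\max_{|F|\le t}\mathrm{diam}(G-F)$. They also give a lower bound $\lfloor t/k\rfloor+\mathrm{rad}(G,t,k)$, in which crashes are confined to a chosen set of $t+k$ agents, and leave its tightness open. Example 2 shows that all these bounds can be off by a polynomial factor. Local problems under crashes are studied in [11].

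Several of our tools are borrowed. The potential in Lemma 7 comes from the theory of length-constrained expander decompositions [13]. The clustering in Lemma 8 is in the style of Linial and Saks [14], and elimination by bits of names goes back to [1]. Lemma 10 uses a standard entropy argument for random walks (see [3]). Lemma 6 uses the usual early-stopping test [8]. As in the BG simulation [4], we exploit the fact that few crashes can block only few of many agreement instances.

## 2 Background on synchronous networks and set agreement

**The crash model.** The agents are the vertices of an undirected graph $G=(V,E)$, and they know $G$, $t$ and $k$. In each round, every agent sends a message to each neighbor. An agent that crashes in a round delivers an arbitrary subset of that round's messages and is silent afterwards. We write $F_\tau$ for the set of agents that crash in rounds up to $\tau$, and $G_\tau=G-F_\tau$. An agent is *alive at time $\tau$* if it is not in $F_\tau$. Since $t$ is below the connectivity, every $G_\tau$ is connected and every degree in $G$ exceeds $t$.

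Protocols are full-information: an agent always sends its whole *view*. Everything is thus flooded, and information moves one edge per round along any path of agents that stay alive. An agent *knows that $y$ has crashed* if its view shows that a neighbor of $y$ missed a message from $y$.

**The task.** Inputs come from a set of more than $k$ values. After the last round, each agent still alive decides the input of some agent, and at most $k$ distinct values may be decided. In the language of [12], the final views form an impure chromatic simplicial complex, and the decisions form a simplicial map out of it. From now on $\rho=\rho(G,t,k)$. Note that $\rho\ge1$, since $k<n$.

**Example 2.** Let $t=1$ and $k\ge2$. A *fan* is a path of $k^2$ agents together with an apex adjacent to all of them. Take $k+1$ fans and two hubs, and join both hubs to every apex and to the first agent of every path. This graph is 2-connected, and $n=\Theta(k^3)$.

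Deleting an apex leaves a long path, so $\rho=\Theta(k)$ and $\mathrm{diam}(G,1)\ge k^2$. Any $k$ fixed sources miss some fan, and need $k^2$ rounds when its apex is dead. Hence the upper bounds of [9, 10] are $\Omega(n^{2/3})$. The lower bound of [10] is at most 2, as one sees by choosing both hubs and no apex. Theorem 1 gives $\tilde\Theta(n^{1/3})$.

**Proposition 3.** $T(G,t,k)\ge (t/k+\rho)/4$.

*Proof.* Write $T=T(G,t,k)$. Suppose $\rho>2T$. Then some $G-F$ with $|F|\le t$ contains $k+1$ agents at pairwise distance more than $2T$. Let $F$ crash before sending anything, and give input $i$ to the ball of radius $T$ around the $i$-th of these agents. That agent cannot distinguish this run from one in which all inputs are $i$, so it decides $i$. This gives $k+1$ decisions. Hence $\rho\le2T$, and in particular $T\ge1$.

A protocol for $G$ also works on the complete graph. There, $t'\le n-k-1$ crashes force $\lfloor t'/k\rfloor+1$ rounds [7]. Taking $t'=\min(t,n-k-1)$ gives $T\ge\lfloor t/k\rfloor$. Thus $t/k+\rho\le (T+1)+2T\le4T$. ∎

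Connectivity lets us trade the number of centers for distance.

**Lemma 4.** Let $|F|\le t$. Then $\mathrm{diam}(G-F)<k(2\rho+1)$. Moreover, for $k_0\ge1$, any set of agents at pairwise distance more than $2\lceil k/k_0\rceil(2\rho+1)$ in $G-F$ has at most $k_0$ elements.

*Proof.* As $k$ balls of radius $\rho$ cover $G-F$, it has no $k+1$ agents at pairwise distance more than $2\rho$. A geodesic of length $k(2\rho+1)$ would contain such agents.

Now suppose that $k_0+1$ agents are as in the second claim. From each of them, follow a geodesic towards another one, and mark $\lceil k/k_0\rceil$ agents spaced $2\rho+1$ apart, starting with the agent itself. More than $k$ agents are marked, at pairwise distance more than $2\rho$. This is a contradiction. ∎

## 3 Quiet attempts and teams

Let $L=c_0\lceil\log_2 n\rceil$, where $c_0$ is a sufficiently large absolute constant. Set

$$A=L^{19},\qquad B=L^{26},\qquad \ell=L^4,\qquad \lambda=2\ell,\qquad k_0=\lfloor k/(2A)\rfloor .$$

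By [10, Theorem 5.1], $T(G,t,k)\le\lfloor t/k\rfloor+\mathrm{diam}(G,t)$. If $k<2A$, this and Lemma 4 prove Theorem 1. We therefore assume $k_0\ge1$, and define the distances

$$\Delta=2\lceil k/k_0\rceil(2\rho+1),\qquad R=4L(\Delta+2),\qquad \Lambda=\lambda(R+2),\qquad D=(L+1)(2\Lambda+\lambda).$$

Note that $D=O(L^{25}\rho)$.

### 3.1 Attempts

The protocol is a sequence of *attempts*, each with an integer parameter $0\le w\le t$. Consider one attempt. Let $W$ be the set of agents that crash during it, and let $F$ be the set of all agents that have crashed by its end. The attempt is *quiet* if

$$|W|\le w\qquad\text{and}\qquad |F|+Bw\le t .$$

Section 6 shows that some attempt is quiet. **Until then, we fix a quiet attempt.** Agents outside $F$ are *survivors*, and $G^*=G-F$. Every degree in $G^*$ exceeds $t-|F|\ge Bw$.

The attempt starts with $\ell+1$ rounds of flooding. An agent's view at that point is its *opening view*.

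### 3.2 Teams

A team is a set of agents that simulates a single process.

**Definition 5.** A *team system of level $f$* consists of integers $m,g\ge1$ with $gw/m\le f$, and a family of sets of agents, called *teams*, with distinct $L$-bit names. All members are alive at the start of the attempt. A team is *reliable* if fewer than $m$ of its members are in $W$. We require the following.

- **(T1)** At every time $\tau$ from the creation of the system to the end of the attempt, the alive members of a team are pairwise within distance $\lambda$ in $G_\tau$.
- **(T2)** Each agent is in at most $g$ teams, and each reliable team has at least $m$ surviving members.
- **(T3)** Each survivor is within distance $\lambda$ in $G^*$ of a surviving member of a reliable team.

Each team has an initial state, which includes its name. It is held by some of the members, and by all alive members if the team is reliable.

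At most $gw/m\le f$ teams are unreliable. The singletons of the agents alive at the start form a team system of any level $f\ge w$, with $m=g=1$.

Teams advance in *steps*. In a step, the members that hold the team's current state flood it for $D$ rounds. Each of them then proposes its view, and they run the procedure below to choose one proposal as the next state. The owner of the chosen view is the *speaker* of the step. A member that does not obtain the new state takes no further part in this team. So a member that holds a state has held all earlier ones.

**Lemma 6.** The choice can be made in $\lambda(m+2)$ rounds, so that all members that obtain a new state obtain the same one. In a reliable team, all alive members obtain it.

*Proof.* Use $m+2$ phases of $\lambda$ rounds, and order proposals by their owners' identifiers. In each phase, every participant floods the smallest proposal it knows. At the end, a participant adopts its smallest proposal if it heard from the same participants in phases $i-1$ and $i$, for some $2\le i\le m+1$.

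A participant that sends in phase $i$ was alive throughout phase $i-1$. By (T1), it was then heard by every participant still alive. So the sets heard by a participant $p$ can only shrink. If two consecutive sets are equal, $p$ has heard everyone that sends in phase $i$, and holds the smallest proposal in circulation. If $p$ is alive at the end, it has passed this proposal to all alive participants in phase $i+1$. This proves agreement. In a reliable team, the set heard by $p$ shrinks fewer than $m$ times, so one of the $m$ comparisons succeeds. ∎

Every team, reliable or not, thus has a single sequence of states, which may stop early. All its actions will be functions of these states.

An ordered pair of teams is *intact* if both are reliable and all surviving members of one are within distance $\Lambda$ in $G^*$ of all surviving members of the other. Otherwise the pair is *broken*. The teams of an intact pair hear each other in every step.

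## 4 Electing few leaders

Throughout this section, we are given a team system of level $f\ge k_0$.

### 4.1 Matchings that survive crashes

We begin with a statement about graphs. The set $S$ in it will be a set of hypothetical crashes.

**Lemma 7.** Let $H$ be a graph, $P$ a set of at most $2^L$ of its vertices, $\varphi>0$ and $d\ge1$. There are a set $S\subseteq V(H)\setminus P$ with $|S|\le\varphi L|P|$ and a family $M$ of disjoint pairs from $P$ such that:

1. the unmatched elements of $P$ are pairwise at distance more than $d$ in $H-S$;
2. for every $S'\subseteq V(H)\setminus P$, at most $|S'|/\varphi$ pairs of $M$ are at distance more than $4Ld$ in $H-S-S'$.

*Proof.* Let $v_i^S(a)\in[1,2^L]$ be the number of elements of $P$ within distance $id$ of $a$ in $H-S$. Put

$$\Phi(S)=\sum_{a\in P}\sum_{i=1}^{2L}\log_2 v_i^S(a),$$

and choose $S$ to minimize $\Phi(S)+2L|S|/\varphi$. Since $0\le\Phi\le2L^2|P|$, we have $|S|\le\varphi L|P|$. Let $M$ be a maximal family of disjoint pairs at distance at most $d$ in $H-S$. This gives (1).

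Let $S''=S\cup S'$, and let $\{a,b\}\in M$ be at distance more than $4Ld$ in $H-S''$. For $i\le2L$, the balls of radius $id$ around $a$ and $b$ in $H-S''$ are disjoint. Both are contained in the ball of radius $(i+1)d$ around $a$ in $H-S$, and likewise around $b$. Therefore

$$v_i^{S''}(a)\,v_i^{S''}(b)\le\tfrac14\,v_{i+1}^S(a)\,v_{i+1}^S(b).$$

Take logarithms and sum over $i$. The factors $\frac14$ contribute $-4L$, and the shift of index contributes at most $2L$. So the terms of $a$ and $b$ in $\Phi$ drop by at least $2L$ in total, and no other term increases. By the minimality of $S$, the total drop is at most $2L|S'|/\varphi$. This gives (2). ∎

### 4.2 Computing a fractional matching

The agents cannot agree on who should apply Lemma 7. Instead, they follow a randomized choice *for all its seeds at once*, and average the results. The average is a deterministic function of the views.

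**Lemma 8.** Let $\gamma=1/(32L^2)$, and let $\mu\ge2L^9f$ be known to all. Let $C$ be a set of at most $2L^8\mu$ teams, called *candidates*, whose states record that they are candidates. In $O(L)$ steps, each $a\in C$ can compute numbers $x(a,b)\ge0$, for $b\in C\setminus\{a\}$, such that:

1. every row sum and every column sum of $x$ is at most 1;
2. the sum of all entries is at least $\gamma|C|-2\mu$;
3. the sum over broken pairs is at most $3\mu$.

The row of a team that has stopped is taken to be zero.

*Proof.* **The procedure.** We run trials $q=1,\dots,L+1$, with decreasing radii $r_q=(L+1-q)(2\Lambda+\lambda)$. A trial has four steps.

- *Beacon.* Let $\tau$ be the time at which the flooding of this step ends, and let $\mathrm{sp}(a)$ be the speaker of $a$. Let $\delta(c,a)$ be the number of rounds of flooding after which $\mathrm{sp}(a)$ first has the state of $c$, or $\infty$ if it never does. Set
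$$O_q(a)=\{c\in C:\delta(c,a)\le r_q\},\qquad I_q(a)=\{c\in C:\delta(c,a)\le r_q-2\Lambda\}.$$
- *Survey.* The new state of $a$ determines the set $Y_a$ of members heard from during this step, and the set $K_a\subseteq F$ of agents known to have crashed. All of $Y_a$ is alive at time $\tau$. If $a$ is reliable, $Y_a$ contains all its surviving members.
- *Report.* The candidates flood the states obtained in the survey.
- *Reply.* The candidates flood the states obtained in the report step.

A *seed* consists of a uniform $q\in\{1,\dots,L\}$, a uniform $i\in\{1,\dots,L+1\}$, and a sample containing each name independently with probability $2^{-i}$. Fix a seed, and consider trial $q$.

A candidate $a$ *joins* $c$ if $c$ is the only sampled element of $O_q(a)$ and $c\in I_q(a)$. The *cluster* $P_c$ consists of the candidates that join $c$ and whose reports $c$ receives. The clusters are disjoint.

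Form a graph $H_c$ as follows. Delete $\bigcup_{a\in P_c}K_a$ from $G$. Then add a new vertex for each $a\in P_c$, adjacent to the remaining agents of $Y_a$. Apply Lemma 7 to $H_c$ and $P_c$, in a fixed way, with $d=\Delta+2$ and $\varphi=w/\mu$. If $w=0$, take instead $\varphi>0$ small enough to force $S=\emptyset$. This gives a set of agents $S_c$ and a matching $M_c$, which anyone who receives the reply of $c$ can compute.

Let $x(a,b)$ be the probability, over the seed, that $a$ joins some $c$, receives its reply, and is matched with $b$ in $M_c$. For each seed, a team is in at most one pair. This proves (1).

**Clusters are far apart.** Suppose that $a$ joins $c$ and $b$ joins $c'\ne c$. Then

$$\mathrm{dist}_{G_\tau}(\mathrm{sp}(a),\mathrm{sp}(b))>2\Lambda. \tag{$*$}$$

Otherwise $\delta(c,b)\le\delta(c,a)+2\Lambda\le r_q$, so $c$ would be a second sampled element of $O_q(b)$.

**Proof of (3).** Fix a seed. Let $W_c$ be the set of agents of $W$ that are alive at time $\tau$ and lie within distance $\Lambda$ in $G_\tau$ of $\mathrm{sp}(e)$ for some $e\in P_c$. By $(*)$, the sets $W_c$ are disjoint.

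Let $\{a,b\}\in M_c$ be a pair of reliable teams joined by a path of length at most $R$ in $H_c-S_c-W_c$. We claim that the pair is intact. We show, by induction along the path from $a$, that each agent on it is a survivor, within distance $\lambda$ in $G^*$ of the preceding agent if there is one. There are two cases.

- Suppose that an agent $y$ follows the vertex of a team $e$. Then $y\in Y_e$, so $y$ is alive at time $\tau$ and within distance $\lambda$ of $\mathrm{sp}(e)$. As $y\notin W_c$, it survives. The preceding agent, if any, is a surviving member of $e$, so (T1) applies.
- Suppose that $y$ follows an agent $y'$. By induction, $y'$ is within distance $\lambda R$ in $G^*$ of a surviving member of $a$. If $y\in F_\tau$, then $y'$ misses its message in the first round of the survey. The survey speaker of $a$ learns this within $\lambda R+\lambda+1\le D$ rounds. Then $y\in K_a$, which is impossible. So $y$ is alive at time $\tau$, within distance $\Lambda$ of $\mathrm{sp}(a)$. As $y\notin W_c$, it survives.

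Thus some surviving members of $a$ and $b$ are within distance $\lambda R$ in $G^*$, and the claim follows from (T1).

By Lemma 7(2), at most $\sum_c|W_c|/\varphi\le\mu$ matched pairs of reliable teams are broken. At most $f$ other matched pairs contain an unreliable team. Counting both orientations and averaging over seeds gives the bound $2(\mu+f)\le3\mu$.

**Few teams are unmatched.** Fix a seed, and let $S^*=\bigcup_cS_c$. Then $|S^*|\le2L^9w$, so $|F\cup S^*|\le t$ because the attempt is quiet. By (T2), at most $g|S^*|/m\le2L^9f$ reliable teams have all their surviving members in $S^*$.

From every other reliable team that belongs to a cluster and is unmatched, pick a surviving member outside $S^*$. These agents are pairwise at distance more than $\Delta$ in $G-F-S^*$. Within one cluster this follows from Lemma 7(1), since $G-F-S^*$ is a subgraph of $H_c-S_c$. Across clusters it follows from $(*)$ and (T1). By Lemma 4, there are at most $k_0$ of them. So at most $k_0+2L^9f$ reliable teams belong to a cluster and are unmatched.

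**Proof of (2).** Let $a$ be a reliable candidate, let $q\le L$, and let $c\in O_{q+1}(a)$. Some member of $c$ sent a beacon in trial $q+1$ that reached a member of $a$ along a path of length at most $r_{q+1}$. The whole path was alive throughout trial $q$, and both its endpoints held their teams' states during that trial.

By (T1), in each step of trial $q$, each of these two teams' states reaches all alive members of the other team within $r_{q+1}+\lambda=r_q-2\Lambda$ rounds. Hence $c\in I_q(a)$, $c$ receives the report of $a$, and $a$ receives the reply of $c$.

In particular, $O_1(a)\supseteq\dots\supseteq O_{L+1}(a)\ni a$. Since $|O_1(a)|\le2^L$, some $q\le L$ satisfies $|O_{q+1}(a)|\ge|O_q(a)|/2$. For this $q$, some $i\le L+1$ satisfies $\frac14<p\,|O_q(a)|\le\frac12$, where $p=2^{-i}$. Given these $q$ and $i$, the probability that exactly one element of $O_q(a)$ is sampled and that it lies in $O_{q+1}(a)$ is at least

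$$|O_{q+1}(a)|\;p\;\big(1-p\,|O_q(a)|\big)\ge\tfrac1{16}.$$

So, with probability at least $1/(16L(L+1))\ge\gamma$, the team $a$ belongs to a cluster and receives its reply. The sum of all entries of $x$ is therefore at least $\gamma(|C|-f)-k_0-2L^9f\ge\gamma|C|-2\mu$. ∎

### 4.3 The election

A leader announces itself by declaring its current state to be a *banner*.

**Proposition 9.** There is a procedure of $O(L^6)$ steps in which at most $Af$ banners are declared, and after which every survivor has heard a banner that contains its own opening view.

*Proof.* Begin with one step, and call the resulting state of a team its *first state*. By (T1) and (T3), the opening view of each survivor is contained in the first state of a reliable team within distance $\lambda$ of it.

A team is *waiting* until its state contains a banner that contains its first state. It suffices to ensure that no reliable team is left waiting, since one more step then informs the survivors.

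We run *passes* with $N=2^L,2^{L-1},\dots,1$. We show that if at most $N$ reliable teams are waiting before a pass, then at most $N/2$ are waiting after it.

**A pass.** Give weight 1 to each waiting team and weight 0 to the others. Weight will be moved or lost but never duplicated, so the total is always at most $N+f$. Let $j^*$ be the least $j\ge0$ with $N/2^j<2L^{17}f$. Then $j^*\le L$.

For $j=0,\dots,j^*-1$ in turn, call a team *active* while its weight is in $[2^j,2^{j+1})$ and it has not stopped. Put $\mu=N/(2^jL^8)$ and $\theta=\gamma/(4L)$. Repeat the following *thinning* $8(L+1)/\gamma$ times.

1. Apply Lemma 8 to the set $C$ of active teams. Its hypotheses hold, because $\mu\ge2L^9f$ and $|C|\le(N+f)/2^j\le2L^8\mu$.
2. For each bit position $\beta\le L$ and each $e\in\{0,1\}$, perform two steps. In the first, the active teams announce themselves. An active team $a$ whose name has bit $\beta$ equal to $e$ considers the teams $b$ that it has just heard announce themselves and whose bit $\beta$ differs from $e$. If the entries $x(a,b)$ for these teams sum to at least $\theta$, then in the second step $a$ sends them all its weight, in proportion to $x(a,b)$. Each team adds the weight that it receives in that step to its own.

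Only active teams receive weight, so the active set can only shrink while $j$ is fixed. Teams still active after the last thinning for $j$ are *abandoned*.

At the end, every team of weight at least $2^{j^*}$ declares a banner, and $O(L^5)$ further steps let the banners spread. A pass has $O(L^4)$ thinnings, hence $O(L^5)$ steps. It declares at most $(N+f)/2^{j^*}\le3L^{17}f$ banners. The $L+1$ passes therefore declare at most $Af$.

**Each thinning makes progress.** Suppose that $z$ teams of $C$ cease to be active during a thinning. Consider the intact pairs whose teams both remain active. By Lemma 8, their entries sum to at least $\gamma|C|-5\mu-2z$.

The two names in such a pair differ in some bit, so its entry was counted in one of the $2L$ tests made by its first team. All the tests of that team failed. These entries therefore sum to at most $2L\theta|C|=\gamma|C|/2$. It follows that $z\ge\gamma|C|/8$ whenever $|C|\ge20\mu/\gamma$.

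Initially $|C|\le2^L$. So fewer than $20\mu/\gamma$ teams are abandoned for each $j$, and their total weight is at most $2^{j+1}\cdot20\mu/\gamma=O(N/L^6)$.

**Little weight is wasted.** In one thinning, $a$ sends at most $2^{j+1}x(a,b)/\theta$ to $b$. By Lemma 8(3), the weight sent along broken pairs is at most $2^{j+1}\cdot3\mu/\theta=O(N/L^5)$. Over the whole pass, the weight that is abandoned or sent along a broken pair is thus $O(N/L)$. This is at most $N/2$ when $c_0$ is large.

Follow the unit of weight of each reliable waiting team, splitting it proportionally at every transfer. For all but at most $N/2$ of these teams, a positive part of the unit travels along intact pairs only and ends at a reliable team that declares a banner. States are full-information, so this banner contains the first state of the original team. The chain has $O(L^5)$ links, each of length at most $\Lambda\le D$ in $G^*$. So the banner comes back during the final steps, and the team stops waiting. ∎

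## 5 Building sturdier teams

With singleton teams, the level is $w$, which may be far larger than $k$. We now use an election to halve the level.

### 5.1 Profiles

We need a test, computable from opening views, that two agents will stay close. Random walks provide one.

Let $K_u$ be the set of agents that $u$ knows to have crashed in its opening view. For $0\le h<\ell$, the *$h$-profile* $\pi_u^h$ is the distribution of the endpoint of an $h$-step simple random walk from $u$ in $G-K_u$. We write $\|\cdot\|$ for total variation distance.

**Lemma 10.**

1. Let $u$ and $v$ be alive at a time $\tau$ of the attempt, after the opening. If $\|\pi_u^h-\pi_v^h\|\le1/2$, then $\mathrm{dist}_{G_\tau}(u,v)\le\lambda$.
2. For every survivor $u$, there are $h<\ell$ and a set $Y$ of at least $Bw/2$ survivors, all within distance $\lambda$ of $u$ in $G^*$, whose $h$-profiles are pairwise within $1/(2L)$.

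*Proof.* Let $y$ be at distance less than $\ell$ from $u$ in $G_\tau$. Every neighbor of $y$ that crashed before the attempt is in $K_u$, and $K_u\subseteq F_\tau$. So the neighbors of $y$ in $G-K_u$ are its more than $Bw$ neighbors in $G_\tau$, together with at most $w$ others. Coupling the two walks step by step shows that $\pi_u^h$ is within $\ell/B$ of the distribution of the $h$-step walk from $u$ in $G_\tau$.

(1) The walks from $u$ and $v$ in $G_\tau$ have distributions within $1/2+2\ell/B<1$. So they have a common possible endpoint, and the distance is at most $2h\le\lambda$.

(2) Let $p_v^h$ be the distribution of the $h$-step walk from $v$ in $G^*$. It satisfies $p_v^{h+1}=\mathbb E_y\,p_y^h$, where $y$ is a uniform neighbor of $v$. Writing $\mathrm{Ent}$ for Shannon entropy in nats and $\mathrm{KL}$ for relative entropy, we get

$$\mathbb E_y\,\mathrm{KL}\big(p_y^h\,\big\|\,p_v^{h+1}\big)=\mathrm{Ent}(p_v^{h+1})-\mathbb E_y\,\mathrm{Ent}(p_y^h).$$

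Let $X_0=u,X_1,\dots$ be the walk in $G^*$. Take $v=X_i$ and $h=\ell-i-1$, take expectations, and sum over $0\le i<\ell$. The right-hand side telescopes to $\mathrm{Ent}(p_u^\ell)\le\ln n$. So for some $h<\ell$ and some $v$ at distance less than $\ell$ from $u$, the left-hand side is at most $(\ln n)/\ell$.

By the inequalities of Markov and Pinsker, at least half of the neighbors $y$ of $v$ satisfy $\|p_y^h-p_v^{h+1}\|\le\sqrt{(\ln n)/\ell}$. Let $Y$ be the set of these neighbors. Their profiles are pairwise within $2\sqrt{(\ln n)/\ell}+2\ell/B\le1/(2L)$. ∎

### 5.2 Halving the level

We use the sparse covers of Awerbuch and Peleg [2] in the following form. Every graph on at most $n$ vertices has a family of vertex sets, called *cells*, such that each cell has diameter $O(\log n)$, each vertex is in $O(\log n)$ cells, and each closed neighborhood is contained in a cell. For $c_0$ large, both bounds are at most $L$.

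**Proposition 11.** From a team system of level $f$, with $k_0\le f\le w$, one can build a team system of level $f/2$ with $g=L^6$ and $m=\lceil2gw/f\rceil$. This takes one election in the old system and one step in the new one.

*Proof.* Run the election of Proposition 9. Each agent picks, if it can, one banner that contains its opening view.

Fix a banner and some $h<\ell$. Consider the graph on the agents whose opening views the banner contains, in which two agents are adjacent if their $h$-profiles are within $1/(2L)$. Take a canonical sparse cover of this graph. All agents that picked the banner compute the same cover. Within a cell, the $h$-profiles are pairwise within $1/2$.

An agent now enters one *group* for each tuple

$$(\text{its banner},\ h,\ \text{a cell containing it},\ \text{a prefix of its binary identifier}).$$

Identifiers have $\lceil\log_2n\rceil$ bits, so each agent is in at most $\ell\cdot L\cdot L=g$ groups. By Lemma 10(1), every group satisfies (T1).

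Each group performs one step with the new parameter $m$, using its tuple as its state. It becomes a team if the resulting state shows that at least $2m$ members were heard. Its name is its speaker, together with the index of the group among that speaker's groups. Names are distinct, and they fit in $L$ bits because $ng\le2^L$. Condition (T2) follows, and $gw/m\le f/2$.

It remains to prove (T3). Let $u$ be a survivor, and take $h$ and $Y$ from Lemma 10(2). Every agent of $Y$ has picked a banner. Those that picked a given banner are pairwise adjacent in its graph for $h$, so they lie in a common cell. Fix one such cell for each banner.

The groups with this banner, this $h$ and this cell form a binary tree, indexed by prefixes. Call a group *heavy* if at least $m$ of its members are in $W$, and *light* otherwise. Leaves are light, because $m\ge2$. Over all banners, the groups at a given depth are disjoint. So there are at most $Lw/m$ heavy groups in all these trees.

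A maximal light group is a root or a child of a heavy group. Hence there are at most $Af+2Lw/m$ maximal light groups, and they cover $Y$. Since $m\le3gw/f$,

$$2m\,(Af+2Lw/m)\le(6Ag+4L)\,w\le Bw/2\le|Y|.$$

So some light group contains at least $2m$ agents of $Y$. By Lemma 6, it becomes a reliable team. It has a surviving member within distance $\lambda$ of $u$, which proves (T3). ∎

## 6 The protocol

Each agent keeps an *estimate*, initially its input. An attempt with parameter $w$ proceeds as follows.

1. Obtain the opening views, and take the singleton teams, with level $f=\max(w,k_0)$.
2. While $f\ge2k_0$, halve the level by Proposition 11.
3. Run the election of Proposition 9. An agent that hears a banner of this election picks one, and adopts the estimate that the banner's speaker held at the start of the attempt.

The schedule of an attempt depends only on $G$, $t$, $k$ and $w$. In an attempt that is not quiet, the agents follow the same schedule and skip any instruction that is undefined.

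A *window* consists of one attempt for $w=0$ and one for each power of two up to $t$. The protocol runs $4BL$ windows, and then every alive agent decides its estimate.

*Proof of Theorem 1.* The lower bound is Proposition 3. We prove the upper bound.

**Some attempt is quiet.** Let $w_i$ be the number of crashes in window $i$, and let $b_i$ be $t$ minus the number of crashes up to its end.

Suppose that $b_i\ge2Bw_i$. Let $w$ be the least power of two that is at least $w_i$, or $w=0$ if $w_i=0$. Then $Bw\le b_i$, so the attempt with parameter $w$ in window $i$ is quiet.

Otherwise, $w_i\ge\max(1,b_i/(2B))\ge(b_i+1)/(4B)$, and so

$$b_{i-1}+1\ge\Big(1+\frac1{4B}\Big)(b_i+1).$$

If this held for all $4BL$ windows, we would have $t+1\ge2^L>n$, which is false.

**Correctness.** In any attempt, an agent either keeps its estimate or adopts that of an agent alive at the start of the attempt. So every estimate is an input, and the set of estimates held by alive agents never grows from one attempt to the next.

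In a quiet attempt, the last election has level $f<2k_0$. By Proposition 9, every survivor adopts the estimate attached to one of at most $Af\le k$ banners. Hence at most $k$ values are decided.

**Time.** Every team system has $m=1$ or $m\le3L^6t/k_0=O(L^{25}t/k)$. A step therefore lasts

$$D+\lambda(m+2)=O\big(L^{29}(t/k+\rho)\big)$$

rounds. An election has $O(L^6)$ steps, an attempt has $O(L)$ elections, a window has $O(L)$ attempts, and there are $O(L^{27})$ windows. The total is $O\big(L^{64}(t/k+\rho)\big)$. ∎

## 7 Conclusion

On every network that $t$ crashes cannot disconnect, two quantities determine the time needed for $k$-set agreement, up to a polylogarithmic factor. One is the $t/k$ rounds already needed on the complete graph. The other is the radius that the agents would achieve if they were told who crashed. In the epistemic terms of [12], the proof draws on what the agents know about runs that did not happen: the crashes still available to the adversary tell them which pairs of candidates can safely be merged.

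We do not know whether the factor $\log^{64}n$ can be replaced by a constant, and we expect that the exponent can be greatly reduced. It is also open whether a similar bound can be reached with short messages and efficient local computation, and what replaces Theorem 1 in directed networks or when crashes may disconnect the graph.
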